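\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\def\BN{\mathbb N}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\calI{\mathcal I}
\def\la{\langle}
\def\ra{\rangle}
\def\ti{\widetilde}
\def\tq{\tilde{q}}
\def\ty{\tilde{y}}
\def\tx{\tilde{x}}
\def\d{\delta}
\def\td{\tilde{\delta}}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{From state integrals to $q$-series by a single residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Kashaev expressed a family of one-dimensional state-integrals
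in terms of $q$-series and $\tq$-series by summing residues over a cone of
poles. We give a short proof of their theorem that applies the residue theorem
to one parallelogram containing one pole. The sides of the parallelogram unfold
to the state-integral, and the residue is their operator formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec.intro}

\subsection{The factorization of a state-integral}
\label{sub.intro}

The invariants that Andersen--Kashaev~\cite{AK} attach to knot complements are
integrals of products of quantum dilogarithms. Such state-integrals are
expected to be bilinear in series in two modularly related variables $q$ and
$\tq$; see Beem--Dimofte--Pasquetti~\cite{BDP}. An explicit formula for a
one-dimensional family was found by Garoufalidis--Kashaev~\cite{GK}, and their
method was used again by Garoufalidis--Gu--Mari\~no~\cite{GGM},
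Garoufalidis--Zagier~\cite[App.~A.5]{GZ} and An--Garoufalidis--Li~\cite{AGL}.
In each of these works the contour is moved upwards through a two-dimensional
cone of poles. Our purpose is to prove the formula of~\cite{GK} without
entering that cone beyond its first pole.

Let $\Im(b^2)>0$, with the usual choice $\Re b>0$, and put
$$
q=e^{2\pi i b^2},\qquad \tq=e^{-2\pi i b^{-2}},\qquad
c_b=\frac i2(b+b^{-1}) \,.
$$
Fractional powers of $q$ and $\tq$ are defined by these exponents. With
$(a;q)_m=\prod_{j=0}^{m-1}(1-aq^j)$, {\em Faddeev's quantum
dilogarithm}~\cite{Fa} is
\begin{equation}
\label{eq.fad}
\Phi_b(z)=\frac{(e^{2\pi b(z+c_b)};q)_\infty}
{(e^{2\pi b^{-1}(z-c_b)};\tq)_\infty} \,.
\end{equation}
Its poles are the points of $c_b+ib\BN+ib^{-1}\BN$, where
$\BN=\{0,1,2,\dots\}$. We quote two classical identities, the inversion
relation~\cite[App.~A]{AK} and the transformation law of Dedekind's eta
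function~\cite[Thm.~3.1]{Ap}:
\begin{align}
\label{eq.inv}
\Phi_b(z)\Phi_b(-z)&=\Phi_b(0)^2e^{\pi i z^2} \,,\\
\label{eq.eta}
\frac{(q;q)_\infty}{(\tq;\tq)_\infty}
&=e^{\frac{\pi i}4}\Big(\frac{\tq}{q}\Big)^{\frac1{24}}b^{-1} \,.
\end{align}

Fix integers $B>A>0$. The state-integral in question is
$$
\calI_{A,B}(b)=\int_{\BR+i\epsilon}f(z)\,dz,\qquad
f(z)=\Phi_b(z)^Be^{-A\pi i z^2},\qquad 0<\epsilon<\Im c_b \,,
$$
and the series in question are the entire functions of $x$
$$
F_{A,B}(q,x)=\sum_{m=0}^\infty
\frac{(-1)^{Am}q^{A\frac{m(m+1)}2}}{(q;q)_m^B}\,x^m,\qquad
\ti F_{A,B}=F_{B-A,B} \,.
$$
The commuting operators $\d,\d_1,\d_2,\dots$ are defined by
$$
(\d F)(x)=xF'(x),\qquad
(\d_lF)(x)=\sum_{k=1}^\infty\frac{k^{l-1}q^k}{1-q^k}F(q^kx) \,.
$$
Replacing $(q,x)$ by $(\tq,\tx)$ defines $\td$ and $\td_l$. Let
$e_l=\td_l(1)$, and form the power series
\begin{subequations}
\begin{align}
\label{eq.phi}
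\phi(u,\d_\bullet)&=\exp\Big(-\sum_{l\ge1}\d_l\frac{u^l}{l!}\Big) \,,\\
\label{eq.tphi}
\ti\phi(v,\td_\bullet)&=e^{-v\td}
\exp\Big(2\sum_{l>0\text{ even}}e_l\frac{v^l}{l!}\Big)\,
\phi(-v,\td_\bullet) \,.
\end{align}
\end{subequations}
They enter the formal Laurent series
\begin{equation}
\label{eq.K}
K(w)=e^{A\left(\frac{w^2}{4\pi i}+bw(\d+\frac12)+b^{-1}w(\td+\frac12)\right)}
\left(\frac{\phi(bw,\d_\bullet)\,\ti\phi(b^{-1}w,\td_\bullet)}
{b(1-e^{b^{-1}w})}\right)^B \,,
\end{equation}
whose residue is denoted by $P_{A,B}=\Res_{w=0}K(w)$. Finally,
$\la\,\cdot\,\ra$ stands for evaluation at $x=\tx=1$.

\begin{theorem}[{\cite[Thm.~1.1]{GK}}]
\label{thm.1}
For all $B>A>0$ and $\Im(b^2)>0$,
\begin{equation}
\label{eq.thm1}
\calI_{A,B}(b)=\Big(\frac{\tq}{q}\Big)^{\frac{B-3A}{24}}
e^{\pi i\frac{B+2(A+1)}4}
\Big\la P_{A,B}\big(F_{A,B}(q,x)\ti F_{A,B}(\tq,\tx)\big)\Big\ra \,.
\end{equation}
\end{theorem}

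The operator $P_{A,B}$ is a polynomial in $\d,\d_l,\td,\td_l$ over
$\BQ[(2\pi i)^{-1},b^{\pm1},e_2,e_4,\dots]$. Taking its monomials one at a
time splits~\eqref{eq.thm1} into finitely many products of a $q$-series and a
$\tq$-series.

\begin{remark}
\label{rem.misprint}
In the arXiv version of~\cite{GK}, the definition of $P_{A,B}$ has an extra
factor $A$ in the linear term of the exponent. This is a misprint: the residue
computation in Section~2.1 and the example in Section~3.2 of that paper both
use~\eqref{eq.K}.
\end{remark}

\subsection{A single residue}
\label{sub.single}

Consider the series
\begin{equation}
\label{eq.S}
S_A(q,y)=\sum_{m=0}^\infty
\frac{(-y)^{Am}q^{A\frac{m(m+1)}2}}{(qy;q)_m^B} \,,
\end{equation}
where $B$ is suppressed from the notation. It converges uniformly on every
disk $|y|\le r<|q|^{-1}$, because there
$|(qy;q)_m|\ge\prod_{j\ge1}(1-r|q|^j)>0$. Let
\begin{equation}
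\label{eq.Psi}
\Psi(z)=f(z)\,S_A(q,y)\,S_{B-A}(\tq,\ty),\qquad
y=e^{2\pi b(z-c_b)},\quad \ty=e^{-2\pi b^{-1}(z-c_b)} \,.
\end{equation}

\begin{proposition}
\label{prop.res}
The state-integral is given by
$$
\calI_{A,B}(b)=2\pi i\Res_{z=c_b}\Psi(z) \,.
$$
\end{proposition}

Theorem~\ref{thm.1} follows because $\la K(w)(F_{A,B}\ti F_{A,B})\ra$ is, up
to a constant, the Laurent expansion of $\Psi$ at $c_b$.

This route omits several steps of the earlier proof. There is no double sum of
residues to decouple, since $\Phi_b$ and the Gaussian are expanded at one point
only. No estimate is needed on large contours that pass between the poles, a
point left implicit in~\cite{GK}. Moreover, $q$ and $\tq$ enter $\Psi$ through
the same series, so a single lemma handles both. The separate expansion in base
$\tq^{-1}$, and the identities for Eulerian numbers used in~\cite{GK}, are not
required.

The ingredients have precedents. The series~\eqref{eq.S} and its relation to
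the quasi-periodicity of $f$ appear in Garoufalidis--Kashaev~\cite{GK2}, who
treat rational $b^2$ by a telescoping argument on a strip. Folding an integral
onto a period, and rotating its contour, are techniques of Stokman~\cite{St}.
The series in Lemma~\ref{lem.op} is an $\varepsilon$-deformation in the sense
of Garoufalidis--Zagier~\cite{GZ}, and the expansion of the Pochhammer symbol
behind it is standard; compare Wheeler~\cite[App.~C]{Wh}. What we add is the
use of a period parallelogram, with opposite sides paired as in the proof of
Riemann's bilinear relations.

\subsection{The case of the $4_1$ and $5_2$ knots}
\label{sub.knots}

In the notation of~\cite{GK}, these two knots correspond to $(A,B)=(1,2)$ and
$(2,3)$.

\begin{corollary}
\label{cor.knots}
(a) With $g(q)=\la F_{1,2}(q,x)\ra$ and
$G(q)=\la(1+2\d-4\d_1)F_{1,2}(q,x)\ra$,
$$
\calI_{1,2}(b)=-\frac i2\Big(\frac q{\tq}\Big)^{\frac1{24}}
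\big(b\,G(q)g(\tq)-b^{-1}g(q)G(\tq)\big) \,.
$$
(b) With $D=1+2\d-3\d_1$ and $\ti D=\frac12+\td-3\td_1$,
$$
P_{2,3}=-\frac{b^2}2(D^2-3\d_2)+D\ti D-\frac1{2\pi i}
-\frac{b^{-2}}2\Big(\ti D^2-3\td_2+6e_2-\frac14\Big) \,.
$$
\end{corollary}

\section{Proofs}
\label{sec.proofs}

Write $z=ibs+ib^{-1}t$ with $s,t$ real. In terms of the variables $y,\ty$
of~\eqref{eq.Psi},
\begin{equation}
\label{eq.coord}
\Phi_b(z)=\frac{(qy;q)_\infty}{(\ty^{-1};\tq)_\infty},\qquad
|y|=|q|^{s-\frac12},\qquad |\ty|=|\tq|^{t-\frac12} \,.
\end{equation}
The poles of $f$ are at $s,t\in\frac12+\BN$. The vector $ib$ lies in the open
second quadrant and $ib^{-1}$ in the open first quadrant. Let $V$ be the
boundary of the cone $s,t\ge0$, oriented from left to right, and let $\Pi$ be
the parallelogram $0\le s,t\le1$, whose center is $c_b$:
$$
\begin{tikzpicture}[x={(-0.8cm,0.9cm)},y={(0.72cm,0.81cm)}]
\filldraw[fill=gray!20] (0,0)--(0,1)--(1,1)--(1,0)--cycle;
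\draw[thick,->] (3.2,0)--(0,0)--(0,3.4) node[right] {$V$};
\draw[dashed] (-3.4cm,0.25cm)--(3.4cm,0.25cm)
  node[right] {$\BR+i\epsilon$};
\foreach \m/\n in {0.5/0.5,1.5/0.5,0.5/1.5,2.5/0.5,1.5/1.5,0.5/2.5}
  {\fill (\m,\n) circle (1.5pt);}
\node[above] at (0.5,0.5) {$c_b$};
\node[left] at (1,0) {$ib$};
\node[right] at (0,1) {$ib^{-1}$};
\node[below] at (0,0) {$0$};
\end{tikzpicture}
$$

\subsection{A rotation of the contour}
\label{sub.rotate}

\begin{lemma}
\label{lem.rotate}
The integrals of $f$ along $\BR+i\epsilon$ and along $V$ converge absolutely
and are equal.
\end{lemma}

\begin{proof}
On the sector $W=\{s\ge0\ge t\}$ we have $|qy|\le|q|^{1/2}$ and
$|\ty^{-1}|\le|\tq|^{1/2}$. By~\eqref{eq.coord}, both $\Phi_b$ and $1/\Phi_b$
are bounded on $W$. By~\eqref{eq.inv}, $e^{-\pi iz^2}\Phi_b(z)$ is then bounded
on $-W$. A point of the upper half-plane on or below $V$ lies in $W$ if
$\Re z\le0$, and in $-W$ if $\Re z\ge0$. Since
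$|e^{-\pi iz^2}|=e^{2\pi\Re z\Im z}$, $A\ge1$ and $B-A\ge1$, all such points
satisfy
$$
|f(z)|\le Ce^{-2\pi|\Re z|\Im z}
$$
for a constant $C$. This gives absolute convergence. For large $R$, it also
bounds by $C/(2\pi R)$ the integral over each of the vertical segments
$\Re z=\pm R$ joining the two contours. Every pole lies above both contours, so
Cauchy's theorem applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.res}}
\label{sub.unfold}

The shift $z\mapsto z+ib$ sends $(y,\ty)$ to $(qy,\ty)$ and multiplies
$e^{-\pi iz^2}$ by $-qy$. The shift $z\mapsto z+ib^{-1}$ sends $(y,\ty)$ to
$(y,\tq\ty)$ and divides $e^{-\pi iz^2}$ by $-\tq\ty$. Hence~\eqref{eq.coord}
gives
$$
\frac{f(z+ib)}{f(z)}=\frac{(-qy)^A}{(1-qy)^B},\qquad
\frac{f(z+ib^{-1})}{f(z)}=\frac{(-\tq\ty)^{B-A}}{(1-\tq\ty)^B} \,.
$$
The functions $S=S_A(q,y)$ and $\ti S=S_{B-A}(\tq,\ty)$ are holomorphic in $z$
for $s,t>-\frac12$, and iterating the last display shows that
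$$
fS=\sum_{m\ge0}f(z+imb),\qquad f\ti S=\sum_{n\ge0}f(z+inb^{-1}) \,,
$$
uniformly on $\partial\Pi$. In particular $(fS)(z)-(fS)(z+ib)=f(z)$. As $\ti S$
has period $ib$, it follows that
$$
\Psi(z)-\Psi(z+ib)=f\ti S,\qquad\text{and symmetrically}\qquad
\Psi(z)-\Psi(z+ib^{-1})=fS \,.
$$
The only pole of $\Psi$ in $\Pi$ is $c_b$. Integrate around $\Pi$
counterclockwise, that is through $0,\,ib^{-1},\,ib^{-1}+ib,\,ib$, and pair
opposite sides:
$$
2\pi i\Res_{z=c_b}\Psi
=\int_0^{ib^{-1}}f\ti S\,dz-\int_0^{ib}fS\,dz
=\int_0^{ib^{-1}\infty}f\,dz-\int_0^{ib\infty}f\,dz
=\int_Vf\,dz \,.
$$
By Lemma~\ref{lem.rotate}, the last integral is $\calI_{A,B}(b)$.
\qed

\subsection{The action of the operators}
\label{sub.operators}

Let $p(q,u)=(qe^u;q)_\infty/(q;q)_\infty$. The next lemma holds for any
$0<|q|<1$ and $B>A>0$.

\begin{lemma}
\label{lem.op}
As power series in $u$,
\begin{align}
\label{eq.eigen}
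\phi(u,\d_\bullet)\,x^m&=p(q,u)\frac{(q;q)_m}{(qe^u;q)_m}\,x^m \,,\\
\label{eq.op}
\big\la e^{Au\d}\phi(u,\d_\bullet)^BF_{A,B}(q,x)\big\ra
&=p(q,u)^B\,S_A(q,e^u) \,.
\end{align}
\end{lemma}

\begin{proof}
The monomial $x^m$ is an eigenvector of $\d$ with eigenvalue $m$, and of $\d_l$
with eigenvalue $\sum_{k\ge1}k^{l-1}q^{k(m+1)}/(1-q^k)$. So for small $u$, the
eigenvalue of $\phi(u,\d_\bullet)$ is
$$
\exp\Big(-\sum_{k\ge1}\frac{q^{k(m+1)}(e^{ku}-1)}{k(1-q^k)}\Big)
=\frac{(q^{m+1}e^u;q)_\infty}{(q^{m+1};q)_\infty} \,,
$$
by Euler's expansion $\log(a;q)_\infty=-\sum_{k\ge1}a^k/(k(1-q^k))$ for
$|a|<1$. This is~\eqref{eq.eigen}.

By absolute convergence, $\d$ and $\d_l$ preserve entire functions and act on
their Taylor series term by term. By~\eqref{eq.eigen}, the $m$-th term of
$F_{A,B}$ contributes $p(q,u)^B$ times the $m$-th term of $S_A(q,e^u)$. The
latter series converges uniformly near $u=0$, so its Taylor coefficients may
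be summed over $m$. This is~\eqref{eq.op}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.1}}
\label{sub.thm1}

Put $u=bw$ and $v=b^{-1}w$. Equation~\eqref{eq.eigen} in base $\tq$ with $m=0$
reads $p(\tq,v)=\exp(-\sum_{l\ge1}e_lv^l/l!)$. Hence~\eqref{eq.tphi} gives
$$
e^{Av\td}\,\ti\phi(v,\td_\bullet)^B
=\frac{e^{(B-A)(-v)\td}\,\phi(-v,\td_\bullet)^B}{p(\tq,v)^B\,p(\tq,-v)^B} \,.
$$
Apply~\eqref{eq.op} once as it stands, and once with $(q,A,u)$ replaced by
$(\tq,B-A,-v)$:
\begin{multline}
\label{eq.KF}
\big\la K(w)\big(F_{A,B}(q,x)\ti F_{A,B}(\tq,\tx)\big)\big\ra\\
=e^{A\left(\frac{w^2}{4\pi i}+\frac{u+v}2\right)}
\left(\frac{p(q,u)}{b(1-e^v)\,p(\tq,v)}\right)^B
S_A(q,e^u)\,S_{B-A}(\tq,e^{-v}) \,.
\end{multline}
Now let $z=c_b+\frac w{2\pi}$, so that $y=e^u$ and $\ty=e^{-v}$. Expanding
$z^2$, and using~\eqref{eq.coord} and~\eqref{eq.eta}, we find
$$
e^{-\pi iz^2}=i\Big(\frac q{\tq}\Big)^{\frac18}
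e^{\frac{w^2}{4\pi i}+\frac{u+v}2},\qquad
\Phi_b(z)=e^{\frac{\pi i}4}\Big(\frac{\tq}q\Big)^{\frac1{24}}
\frac{p(q,u)}{b(1-e^v)\,p(\tq,v)} \,.
$$
Thus $i\,\Psi(c_b+\frac w{2\pi})$ equals~\eqref{eq.KF} multiplied by
$$
i^{A+1}e^{\frac{\pi iB}4}\Big(\frac{\tq}q\Big)^{\frac B{24}-\frac A8}
=\Big(\frac{\tq}q\Big)^{\frac{B-3A}{24}}e^{\pi i\frac{B+2(A+1)}4} \,.
$$
By Proposition~\ref{prop.res}, the residue of $i\,\Psi(c_b+\frac w{2\pi})$ at
$w=0$ is $\calI_{A,B}(b)$. This proves~\eqref{eq.thm1}.
\qed

\section{An application: the operators of the $4_1$ and $5_2$ knots}
\label{sec.knots}

\subsection{Proof of Corollary~\ref{cor.knots}}

Since $b(1-e^v)=-w\exp\big(\frac v2+\frac{v^2}{24}+O(v^4)\big)$,
Equation~\eqref{eq.K} has the form
$$
K(w)=(-w)^{-B}\exp\big(Lw+Mw^2+O(w^3)\big) \,,
$$
with
\begin{align*}
L&=b\big(A(\d+\tfrac12)-B\d_1\big)
-b^{-1}\big((B-A)(\td+\tfrac12)-B\td_1\big) \,,\\
M&=\tfrac A{4\pi i}-\tfrac B2b^2\d_2
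+Bb^{-2}\big(e_2-\tfrac1{24}-\tfrac12\td_2\big) \,.
\end{align*}
For $(A,B)=(1,2)$ the residue is $L$, the constant in~\eqref{eq.thm1} is
$-i(q/\tq)^{1/24}$, and $\ti F_{1,2}=F_{1,2}$. This gives~(a). For
$(A,B)=(2,3)$ the residue is $-M-\frac12L^2$ with $L=bD-b^{-1}\ti D$. This
gives~(b).
\qed

\begin{remark}
The eigenvalue of $P_{2,3}$ on $x^m\tx^n$ is the quantity $R_{m,n}$
of~\cite[Sec.~1.4]{GK}, which confirms the reading in
Remark~\ref{rem.misprint}.
\end{remark}

\end{document}
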